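\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}^2}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf A short proof of the evaporation threshold for liquid drops
  with discrete charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Muratov, Novaga and Zaleski studied a liquid drop containing $N$
  point charges, each surrounded by a solvation ball of radius $\eps$.
  They showed that energy minimizers cease to exist when $N$ reaches
  the order of $(\gamma\eps)^{-1}$, where $\gamma$ measures the
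  strength of the repulsion. We give a short proof of this theorem with
  explicit constants. Existence follows from a strict binding
  inequality, obtained by inserting charges at random points of the
  drop. Non-existence follows by cutting the drop with planes. Neither
  argument uses regularity theory, density estimates, diameter bounds
  or the quantitative isoperimetric inequality. Non-existence is
  obtained for every $N$ above the threshold, including the range
  $N\gtrsim\eps^{-2}$ that had been left open. We also recover the
  existence and regularity of generalized minimizers and the
  convergence of minimizers to a ball with uniform surface charge.
\end{abstract}

\tableofcontents

\section{Introduction}

Many models of charged matter set surface tension, which holds a body
together, against Coulomb repulsion, which favors breaking it up. A
basic question about such a model is how much charge a single drop can
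hold. For Gamow's liquid drop model, the absence of minimizers of large
mass was proved by Kn\"upfer and Muratov \cite{KM} and by Lu and Otto
\cite{LO}. A one-page proof was then found by Frank, Killip and Nam
\cite{FKN}, and the exact threshold was recently obtained by Chodosh
and Gianocca \cite{CG}.

For Rayleigh's model of a conducting drop the answer is degenerate.
There is no minimizer for any positive charge \cite{GNR}, and the ball
is not even a local minimizer \cite{MN}. Muratov, Novaga and Zaleski
\cite{MNZ} showed that the discreteness of charge removes this
degeneracy. In their model, described in section \ref{s:model}, a drop
of unit size holds $N$ point charges with solvation balls of radius
$\eps$. Their central result is that, for a large coupling constant
$\gamma$ and small $\eps$, minimizers exist if
$N\ll(\gamma\eps)^{-1}$ and do not exist if
$(\gamma\eps)^{-1}\ll N\ll\eps^{-2}$. Their proof, the only one we are
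aware of, rests on a geometric description of minimizers. It uses
regularity, density estimates and several rounds of spherical cuts to
confine a minimizer to a ball, and then to classify the small fragments
that might split off.

In this paper we show that the threshold can be found without this
description. We prove three short energy inequalities and deduce the
theorem from them. The same inequalities give the limiting shape of
minimizers, and they remove the restriction $N\ll\eps^{-2}$. The
explicit solution for two charges in \cite[Section 6]{MNZ} is a separate
result, which we do not revisit.

Section \ref{s:model} fixes the notation. Section \ref{s:main} states
the results and explains which ideas come from earlier work. Generalized
minimizers are constructed in section \ref{s:gen}, and the threshold and
the limiting shape are treated in section \ref{s:many}.

\section{Model}
\label{s:model}

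Fix $\eps,\gamma>0$. A \emph{configuration} is a pair $(\Om,X)$, where
$\Om\subset\R^3$ has finite volume $|\Om|$ and finite perimeter
$P(\Om)$, the set $X\subset\R^3$ is finite, and the open balls
$B_\eps(x)$, $x\in X$, are disjoint and contained in $\Om$. Its energy is
\begin{equation}
  E(\Om,X):=P(\Om)+V(X),\qquad
  V(X):=\gamma\eps^3\sum_{\{x,y\}\subset X}\frac1{|x-y|},
\end{equation}
where the sum runs over unordered pairs of distinct points. We write
$\A_{m,N}$ for the class of configurations with $|\Om|=m$ and $\#X=N$,
and set
\[
  e(m,N):=\inf_{\A_{m,N}}E .
\]
We allow $N=0$ and $m=0$. The infimum is finite if
$m\ge\frac{4\pi}3\eps^3N$, and is $+\infty$ otherwise. The energy
$E_{\rho,\lambda,N}$ of \cite{MNZ} corresponds to $\eps=\rho$,
$\gamma=\lambda/\rho^3$, and the problem for $E_\eps$ on $\A_\eps$
considered there is the case $m=\frac{4\pi}3$. Inclusions are understood
up to null sets, and $\partial\Om$ is the support of the perimeter
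measure $P(\Om;\cdot)$.

We use the following standard facts \cite{AFP,Maggi}. With
$\kappa:=(36\pi)^{1/3}>4.8$, sets $F,G$ of finite volume and perimeter
satisfy
\begin{gather}
  P(F)\ge\kappa|F|^{2/3},\qquad
  |F\setminus(F+h)|\le\tfrac12|h|P(F)\quad(h\in\R^3),\label{iso}\\
  P(F\cup G)+P(F\cap G)\le P(F)+P(G),\qquad
  P(F\triangle G)\le P(F)+P(G).\label{sub}
\end{gather}
For almost every $D$ in a family of parallel half-spaces or of
concentric balls, we have $P(F;\partial D)=0$ and
$P(F\cap D)=P(F;D)+\Ha(F\cap\partial D)$, and likewise for the exterior
of $D$. Finally, if $B$ is a ball of radius $\eps$, then
$P(B)=\frac3\eps|B|$, while \eqref{iso} gives
$P(F\cap B)\ge\frac3\eps|F\cap B|$. Hence, by \eqref{sub},
\begin{equation}
  \label{addball}
  P(F\cup B)\le P(F)+\tfrac3\eps|B\setminus F| .
\end{equation}

\section{Main results}
\label{s:main}

Since a minimizing sequence may break into pieces that drift apart, we
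begin with the relaxed notion of minimizer that goes back to \cite{KMN}.

\begin{definition}
  A generalized minimizer for $e(m,N)$ is a finite family of minimizers
  $(\Om_j,X_j)$ for $e(m_j,N_j)$, called components, with $m_j>0$,
  $N_j\ge0$, $\sum_jm_j=m$, $\sum_jN_j=N$ and
  $\sum_je(m_j,N_j)=e(m,N)$.
\end{definition}

\begin{theorem}
  \label{t:gen}
  Let $\eps,\gamma>0$, $N\ge1$ and $m\ge\frac{4\pi}3\eps^3N$. Then
  $e(m,N)$ has a generalized minimizer. Its components are bounded and
  connected, with $C^{1,1}$ boundaries. Away from the solvation balls
  these boundaries are smooth and share one constant mean curvature.
\end{theorem}

The next two theorems are the main result. Together they locate the
threshold at $N\sim(\gamma\eps)^{-1}$.

\begin{theorem}
  \label{t:exist}
  Let $\gamma>16\pi$ and $2\le N\le(\gamma\eps)^{-1}$. Then
  $e(\frac{4\pi}3,N)$ is attained. Every minimizer $(\Om,X)$ satisfies
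  \[
    \dist(x,\partial\Om)=\eps,\qquad
    \dist(x,X\setminus\{x\})\ge\frac{\gamma\eps}{8\pi}
    \qquad\text{for all }x\in X .
  \]
\end{theorem}

\begin{theorem}
  \label{t:non}
  Let $\eps,\gamma>0$ be arbitrary. If $\gamma\eps(N-1)>2000\pi$, then
  $E$ has no minimizer in $\A_{\frac{4\pi}3,N}$.
\end{theorem}

Theorem \ref{t:gen} is \cite[Theorem 3.2]{MNZ}, and Theorem
\ref{t:exist} is \cite[Theorem 3.3]{MNZ} with $\gamma_0=16\pi$ and
$C=1$. Theorem \ref{t:non} implies \cite[Theorem 3.4]{MNZ} with
$C=4000\pi$ and $\eps_0=C/\gamma$, because $N>C/(\gamma\eps)>1$ forces
$N-1\ge N/2$. It does not need the hypotheses $\gamma>\gamma_0$ and
$N<\delta_0\eps^{-2}$ made there. In particular, it confirms the
expectation, stated after that theorem, that no minimizer exists for
$N\gtrsim\eps^{-2}$. The constants are not optimal.

The last statement is \cite[Theorem 3.5]{MNZ}, with a rate for the
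radius.

\begin{theorem}
  \label{t:ball}
  Let $\gamma>16\pi$, $\eps_n\to0$ and $N_n\to\infty$ with
  $N_n\le(\gamma\eps_n)^{-1}$, and let $(\Om_n,X_n)$ be corresponding
  minimizers of volume $\frac{4\pi}3$. After translations,
  $\Om_n\subset B_{1+C\eps_n^{1/6}}(0)$ for large $n$, with $C$
  universal, and
  \[
    \frac1{N_n}\sum_{x\in X_n}\delta_x\rightharpoonup
    \frac1{4\pi}\Ha\lfloor_{\partial B_1(0)}
  \]
  weakly as measures.
\end{theorem}

\subsection{Structure of the proof}

For existence we compare two prices of a charge. In a detached fragment
of any size and shape, each charge costs at least $2\pi\eps^2$, as one
sees from the shadows of the solvation balls (Lemma \ref{l:shadow}). At
a random point of the main drop, it costs at most $2\eps^2$. So it pays
to absorb every small fragment (Lemma \ref{l:bind}), and a generalized
minimizer has only one component. This replaces the classification of
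fragments in \cite[Lemmas 5.3, 5.4, 5.9 and 5.10]{MNZ}.

For non-existence we consider the repulsion across a plane, integrated
over all planes in the three coordinate directions. This is at least of
order $\gamma\eps^3N^2$, wherever the charges are. In a minimizer, the
repulsion across a plane is bounded both by the area of the section
(Lemma \ref{l:cut}) and by the total Coulomb energy. Using the second
bound in the bulk and the first in the tails, we find that the integral
is $O(N\eps^2)$. This replaces the localization in
\cite[Lemmas 5.5, 5.7 and 5.8]{MNZ}.

Integrating over cutting planes is the method of \cite{FKN}. On its own
it gives only the Rayleigh scale $N\lesssim(\gamma\eps^3)^{-1/2}$, and
the new point is the combination of the two bounds. Strict binding
inequalities are a classical route to existence; see Frank and Lieb
\cite{FL} for Gamow's model. The compactness argument in section
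\ref{s:gen} is of the usual concentration-compactness type
\cite{FL,KMN,CT}, and differential inequalities for the volume of a tail
are also standard \cite{KM,LO}. Lemma \ref{l:shadow} is a variant of
Cauchy's projection formula. From \cite{MNZ} we take the bound
\eqref{upper}, the rule that a solvation ball met by a cut goes to the
side holding most of it, and the idea of returning a detached charge to
the drop. The arguments for the two distance properties in Theorem
\ref{t:exist} are theirs as well, as is the outline of the limit passage
for the charge distribution. No result of \cite{MNZ} is assumed.

\section{Existence of generalized minimizers}
\label{s:gen}

If $(\Om,X)$ is a configuration and $s\ge1$, then so is $(s\Om,sX)$, and
\begin{equation}
  \label{dilate}
  E(s\Om,sX)\le s^2E(\Om,X).
\end{equation}
It follows that $e$ is subadditive:
\begin{equation}
  \label{subadd}
  e(m_1+m_2,N_1+N_2)\le e(m_1,N_1)+e(m_2,N_2).
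\end{equation}
Indeed, take the union of two configurations, one of them translated by
$h$. As $|h|\to\infty$, their overlap and their interaction tend to
zero. A dilation by a factor tending to $1$ restores the volume.

\begin{proof}[Proof of Theorem \ref{t:gen}: existence]
  Let $(\Om_n,X_n)$ be a minimizing sequence, and label the charges.
  Along a subsequence, the difference of any two charges either
  converges or tends to infinity. This divides the charges into $K\le N$
  clusters. Let $z_{j,n}$ be a charge of the $j$-th cluster. After
  translation by $-z_{j,n}$, that cluster converges to a set $X_j$ and,
  along a further subsequence, $\Om_n$ converges in $L^1_{\rm loc}$ to a
  set $\Om_j$. The pairs $(\Om_j,X_j)$ are configurations,
  $V(X_n)\to\sum_jV(X_j)$, and $m_0:=m-\sum_j|\Om_j|\ge0$.

  Fix $R>0$. For large $n$ the balls $B_{2R}(z_{j,n})$ are disjoint. By
  Fubini's theorem we can choose $r_n\in(R,2R)$ such that
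  $D_n:=\bigcup_jB_{r_n}(z_{j,n})$ satisfies
  $P(\Om_n\setminus D_n)\le P(\Om_n;\R^3\setminus\overline{D_n})+m/R$.
  By \eqref{iso},
  \[
    P(\Om_n)\ge\sum_{j=1}^KP\big(\Om_n;B_R(z_{j,n})\big)
    +\kappa|\Om_n\setminus D_n|^{2/3}-\frac mR .
  \]
  Moreover, $\liminf_n|\Om_n\setminus D_n|\ge m_0$. Letting
  $n\to\infty$ and then $R\to\infty$, we obtain by lower semicontinuity
  \[
    e(m,N)\ge\sum_{j=1}^KE(\Om_j,X_j)+\kappa m_0^{2/3}.
  \]
  The last term is the energy of an uncharged ball of volume $m_0$,
  which we add to the family if $m_0>0$. By \eqref{subadd}, equality
  holds and each member of the family is a minimizer.
\end{proof}

The rest of Theorem \ref{t:gen} is not used in section \ref{s:many}. It
follows from three classical results.
\begin{itemize}
\item[(a)] If $D$ is open and $P(\Om;D)>0$, then $|\Om|$ can be changed
  by any small amount $s$ through a modification inside $D$ that changes
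  the perimeter by $O(|s|)$. If $\Om$ minimizes the perimeter under
  volume-preserving modifications in $D$, then it has constant
  distributional mean curvature $H$ in $D$, and the change can be taken
  to be $Hs+o(s)$ \cite[Section 17.5]{Maggi}.
\item[(b)] Suppose that $P(\Om)\le P(F)+\Lambda|F\triangle\Om|$ whenever
  $F\triangle\Om$ is compactly contained in a ball of radius $r_0$. Then
  $\Om\subset\R^3$ is equivalent to an open set with $C^{1,\alpha}$
  boundary, and $|\Om\cap B_r(z)|\ge cr^3$ for all $z\in\partial\Om$ and
  small $r$, uniformly in $z$ \cite[Chapters 21, 26 and 28]{Maggi}.
\item[(c)] Let $\psi$ be smooth and $u\ge\psi$ Lipschitz on a disc.
  Suppose that
  $\int(1+|\nabla u|^2)^{-1/2}\nabla u\cdot\nabla\varphi\ge H\int\varphi$
  for all compactly supported Lipschitz $\varphi$ with
  $u+\varphi\ge\psi$. Then $u$ is locally $C^{1,1}$ \cite{BK}; see also
  \cite{FGS}.
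\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:gen}: regularity]
  Let $(\Om,X)$ be a component and $U:=\bigcup_{x\in X}B_\eps(x)$. If
  $\#X\le1$, then $\Om$ is a ball. Otherwise $|\Om\setminus U|>0$, since
  the balls of $U$ would have lower energy if sent far apart. As
  $\R^3\setminus\overline U$ is connected, it contains two balls with
  disjoint closures in each of which $\Om$ has positive perimeter.

  Let $F$ differ from $\Om$ only in a sufficiently small ball. By
  \eqref{addball}, $P(F\cup U)\le P(F)+\frac3\eps|F\triangle\Om|$, and
  the volume of $F\cup U$ differs from $|\Om|$ by at most
  $|F\triangle\Om|$. We correct the volume by (a), in one of the two
  balls not met by the perturbation. Minimality now gives the hypothesis
  of (b). Hence $\partial\Om$ is $C^{1,\alpha}$, and $\Om$ is bounded by
  the density estimate.

  Outside $\overline U$, the boundary has constant mean curvature $H$ by
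  (a), and so is smooth. The constant is the same for all components, or
  else moving a little volume from one to another would lower the
  energy. A point of $\partial\Om$ lies on at most one solvation sphere,
  since two interior tangent balls would overlap. Near such a point,
  $\Om$ and the ball are the subgraphs of functions $u\ge\psi$. Replacing
  $u$ by $u+s\varphi$ with $s\downarrow0$, and correcting the volume by
  (a), gives the inequality in (c). Thus $\partial\Om$ is $C^{1,1}$.

  If $\Om$ were disconnected, it would be the union of nonempty open sets
  $\Om'$ and $\Om''$ at positive distance. By \eqref{subadd} they cannot
  both carry charges, so suppose that $\Om''$ has none. Translate it
  until it overlaps $\Om'$ in a small volume $w>0$. By \eqref{iso} and
  \eqref{sub} this saves at least $\kappa w^{2/3}$ in perimeter, while
  restoring the volume by \eqref{dilate} costs $O(w)$. This contradicts
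  minimality.
\end{proof}

\section{Case of many charges}
\label{s:many}

\subsection{Preliminaries}

In this section $m=\frac{4\pi}3$, so that $\kappa m^{2/3}=4\pi$. We may
assume that $\A_{m,N}$ is nonempty, and we put $\eta:=4\pi N\eps^2$.
Applying \eqref{subadd} to $N$ solvation balls and one uncharged ball,
we get
\begin{equation}
  \label{upper}
  e(m,N)\le4\pi+\eta .
\end{equation}
By \eqref{iso}, every minimizer therefore satisfies
\begin{equation}
  \label{apriori}
  P(\Om)\le4\pi+\eta,\qquad V(X)\le\eta .
\end{equation}

Our first lemma cuts a minimizer along a plane. For a unit vector $\nu$
and $t\in\R$, let
\begin{gather*}
  v(t):=|\Om\cap\{z\cdot\nu>t\}|,\qquad
  a(t):=\Ha(\Om\cap\{z\cdot\nu=t\}),\\
  W(t):=\gamma\eps^3
  \sum_{\substack{x,y\in X\\ x\cdot\nu<t<y\cdot\nu}}\frac1{|x-y|}.
\end{gather*}
The function $v$ is absolutely continuous, with $v'=-a$ almost
everywhere.

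\begin{lemma}
  \label{l:cut}
  Let $(\Om,X)$ be a minimizer for $e(m,N)$. For almost every $t$, it
  can be partitioned into two configurations $(\Om^\pm,X^\pm)$ with
  $|\Om^+|\le v(t-\eps)$, whose energies $E^\pm$ satisfy
  \begin{equation}
    \label{cut}
    E^++E^-\le e(m,N)+8a(t)-W(t),\qquad
    E^+\ge\kappa v(t)^{2/3}-3a(t).
  \end{equation}
  In particular, $W(t)\le8a(t)$.
\end{lemma}

\begin{proof}
  Let $\Pi^\pm:=\{z:\pm(z\cdot\nu-t)>0\}$ and $X^\pm:=X\cap\Pi^\pm$. We
  may assume that no charge lies on the plane. Let $Z$ be the union of
  the caps $B_\eps(x)\cap\Pi^\mp$, $x\in X^\pm$. A cap of height
  $h\le\eps$ has base area $\pi h(2\eps-h)\ge\pi\eps h$ and curved area
  $2\pi\eps h$, so its perimeter is at most three times its base area.
  The bases are disjoint and lie in $\Om$. Hence $P(Z)\le3a(t)$.

  Set $\Om^\pm:=(\Om\cap\Pi^\pm)\triangle Z$. This moves each cap to the
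  side of its center, so $(\Om^\pm,X^\pm)$ are configurations that
  partition $(\Om,X)$, and $\Om^+\subset\{z\cdot\nu>t-\eps\}$. By
  \eqref{sub},
  \[
    \big|P(\Om^\pm)-P(\Om\cap\Pi^\pm)\big|\le3a(t).
  \]
  Both inequalities in \eqref{cut} now follow from \eqref{iso} and the
  identities
  \[
    P(\Om\cap\Pi^+)+P(\Om\cap\Pi^-)=P(\Om)+2a(t),\qquad
    V(X^+)+V(X^-)=V(X)-W(t).
  \]
  The last claim holds because $E^++E^-\ge e(m,N)$ by \eqref{subadd}.
\end{proof}

Next we bound the energy per charge from below, whatever the volume.

\begin{lemma}
  \label{l:shadow}
  If $\gamma\ge4\pi$, then $e(w,k)\ge2\pi\eps^2k$ for all $w$ and $k$.
\end{lemma}

\begin{proof}
  Let $(\Om,X)\in\A_{w,k}$, and project the solvation balls onto
  $\nu^\perp$. Since $|\Om|<\infty$, almost every line parallel to $\nu$
  that meets a ball both enters and leaves $\Om$. By one-dimensional
  slicing \cite[Section 3.11]{AFP}, $P(\Om)$ is thus at least twice the
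  area of the union of the $k$ projected discs. If $p(\nu)$ pairs of
  these discs overlap, it follows that
  \[
    P(\Om)\ge2\pi\eps^2\big(k-p(\nu)\big).
  \]
  The discs of $x$ and $y$ overlap when the angle between $\nu$ and
  $x-y$ has sine less than $s:=2\eps/|x-y|\le1$. For $\nu$ uniform on the
  unit sphere, this has probability $1-\sqrt{1-s^2}\le s$. Averaging over
  $\nu$ gives
  \[
    P(\Om)\ge2\pi\eps^2k-4\pi\eps^3\sum_{\{x,y\}\subset X}\frac1{|x-y|}
    \ge2\pi\eps^2k-V(X).\qedhere
  \]
\end{proof}

Under the hypotheses of Theorem \ref{t:exist} we have
\begin{equation}
  \label{small}
  \eps<\tfrac1{100},\qquad N\eps<\tfrac1{16\pi},\qquad
  \eta<\tfrac\eps4 .
\end{equation}
In this regime, \eqref{subadd} can be improved when one piece is small.

\begin{lemma}
  \label{l:bind}
  Let $\gamma>16\pi$ and $2\le N\le(\gamma\eps)^{-1}$. For
  $0\le w\le\frac18$ and $0\le k\le N$,
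  \[
    e(m,N)\le e(m-w,N-k)+\tfrac34\,e(w,k).
  \]
\end{lemma}

\begin{proof}
  We may assume that $e(w,k)<\infty$, that is, $k|B_\eps|\le w$. Take a
  configuration in $\A_{m-w,N-k}$, with energy $E_1$. We have to show
  that $e(m,N)\le E_1+\frac34e(w,k)$, so by \eqref{upper} we may also
  assume that $E_1\le13$.

  We insert $k$ charges one at a time, at a cost of at most $2\eps^2$
  each. Suppose that $j<k$ insertions have produced $(\Om,X)$. Then
  \[
    4\le m-w\le|\Om|\le m-w+j|B_\eps|\le m,\qquad
    E(\Om,X)\le E_1+2j\eps^2\le14 .
  \]
  By \eqref{addball}, passing to $(\Om\cup B_\eps(y),X\cup\{y\})$ raises
  the energy by at most
  \[
    \phi(y):=\frac3\eps|B_\eps(y)\setminus\Om|
    +\gamma\eps^3\sum_{x\in X}\frac1{|x-y|}.
  \]
  We average $\phi$ over $\Om$. By Fubini's theorem and \eqref{iso},
  \[
    \int_\Om|B_\eps(y)\setminus\Om|\,dy
    =\int_{B_\eps(0)}|\Om\setminus(\Om-h)|\,dh\le\frac\pi2\eps^4P(\Om).
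  \]
  Since $|\Om|\le|B_1|$, we also have
  $\int_\Om|x-y|^{-1}dy\le\int_{B_1(0)}|y|^{-1}dy=2\pi$. Hence
  \[
    \int_\Om\phi\,dy\le(21\pi\eps+2\pi\gamma\eps N)\,\eps^2
    <8\eps^2\le2\eps^2|\Om| ,
  \]
  and there is a point $y$ with $\phi(y)\le2\eps^2$. This bound forces
  $|x-y|\ge\gamma\eps/2>2\eps$ for all $x\in X$. The new ball is
  therefore disjoint from the old ones, and the insertion is admissible.

  After $k$ steps we have $N$ charges, volume in $[m-w,m]$, and energy at
  most $E_1+2k\eps^2\le14$. We dilate to volume $m$. The factor $s$
  satisfies $s^2\le s^3\le m/(m-w)\le1+w/4$, so by \eqref{dilate}
  \[
    e(m,N)\le E_1+2k\eps^2+3.5\,w .
  \]
  Lemma \ref{l:shadow} gives $2k\eps^2\le e(w,k)/\pi$. Since
  $w\le\frac18$, \eqref{iso} gives $e(w,k)\ge\kappa w^{2/3}\ge9.6\,w$.
  The claim follows because $\frac1\pi+\frac{3.5}{9.6}<\frac34$.
\end{proof}

\subsection{Existence results}

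\begin{proof}[Proof of Theorem \ref{t:exist}]
  Take a generalized minimizer whose components have volumes $m_j$ and
  $N_j$ charges, with $m_1$ the largest volume. By \eqref{upper} and
  \eqref{iso},
  \[
    4\pi(1+N\eps^2)\ge\kappa\sum_jm_j^{2/3}\ge\kappa\,m\,m_1^{-1/3}
    =4\pi(m/m_1)^{1/3}.
  \]
  Thus $m_1\ge m(1-3N\eps^2)=m-\eta$, and $w:=m-m_1\le\frac18$ by
  \eqref{small}. With $k:=N-N_1$, \eqref{subadd} and Lemma \ref{l:bind}
  give
  \[
    e(m_1,N_1)+e(w,k)\le\sum_je(m_j,N_j)=e(m,N)
    \le e(m_1,N_1)+\tfrac34e(w,k).
  \]
  Hence $e(w,k)=0$, so $w=0$ and the first component is a minimizer for
  $e(m,N)$.

  Now let $(\Om,X)$ be any minimizer and $x\in X$. Detaching
  $B_\eps(x)$ with its charge adds at most $8\pi\eps^2$ to the total
  perimeter. By \eqref{subadd},
  \[
    \gamma\eps^3f(x)\le8\pi\eps^2,\qquad\text{where}\quad
    f(z):=\sum_{y\in X\setminus\{x\}}\frac1{|z-y|}.
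  \]
  Therefore $|x-y|\ge\gamma\eps/(8\pi)>2\eps$ for all other charges $y$.
  If $\dist(x,\partial\Om)>\eps$, then $x$ can be moved slightly in any
  direction with $\Om$ fixed, and so is a local minimum of $f$. This is
  impossible, since $f$ is harmonic and non-constant on a connected open
  set containing $x$. Hence $\dist(x,\partial\Om)=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
  Suppose that $(\Om,X)$ is a minimizer, and fix a unit vector $\nu$. By
  \eqref{apriori} and Lemma \ref{l:cut},
  \begin{equation}
    \label{two}
    W(t)\le\min\{\eta,\,8a(t)\}\qquad\text{for a.e. }t .
  \end{equation}
  Translate so that $v(0)=m/2$. Then $v(t)^{1/3}<1.3$ for $t\ge0$.
  Applying \eqref{iso} to the parts of $\Om$ on the two sides of the
  plane, we get
  \[
    4\pi+\eta+2a\ge P(\Om)+2a\ge\kappa v^{2/3}+\kappa(m-v)^{2/3}
    \ge\kappa v^{2/3}+4\pi-3v .
  \]
  Hence
  \[
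    \eta+2a(t)\ge0.9\,v(t)^{2/3}\qquad\text{for a.e. }t>0 .
  \]
  Let $T\ge0$ be the first value of $t$ for which
  $v(t)^{2/3}\le2\eta$. On $(0,T)$ the last inequality gives
  $a\ge\frac15v^{2/3}$, that is, $(v^{1/3})'\le-\frac1{15}$. Thus
  $T\le15\cdot1.3<20$. Also, $v(T)\le1.3\,v(T)^{2/3}\le2.6\,\eta$. Using
  the first bound in \eqref{two} for $t<T$ and the second for $t>T$, we
  find
  \[
    \int_0^\infty W\,dt\le\eta T+8v(T)\le41\eta .
  \]
  The same argument applies to $-\nu$. Therefore
  \[
    \gamma\eps^3\sum_{\{x,y\}\subset X}\frac{|(x-y)\cdot\nu|}{|x-y|}
    =\int_\R W\,dt\le82\eta .
  \]
  We sum this over the three coordinate directions. Each pair then
  contributes at least $1$ to the sum on the left, and so
  \[
    \tfrac12\gamma\eps^3N(N-1)\le246\eta=984\pi N\eps^2 .
  \]
  This says that $\gamma\eps(N-1)\le1968\pi$, contrary to the
  hypothesis.
\end{proof}

\subsection{Convergence}

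Here we use the quantitative isoperimetric inequality \cite{FMP}: every
set $F$ of volume $\frac{4\pi}3$ has a translate with
$|F\triangle B_1(0)|\le C_0(P(F)-4\pi)^{1/2}$, where $C_0$ is universal.

\begin{proof}[Proof of Theorem \ref{t:ball}]
  We drop the index $n$ and take it large. By \eqref{apriori} and
  \eqref{small}, after a translation,
  \[
    \delta:=|\Om\setminus B_1(0)|\le C_0\eps^{1/2}\le\tfrac18 .
  \]
  Fix $\nu$ and apply Lemma \ref{l:cut} with $t>1+\eps$. Then
  $|\Om^+|\le v(1)\le\delta$, so Lemma \ref{l:bind} gives
  $e(m,N)\le E^-+\frac34E^+$. Together with \eqref{cut}, this yields
  $E^+\le32a$, and then $\kappa v^{2/3}\le35a$. Thus
  $(v^{1/3})'\le-\frac1{22}$ as long as $v>0$, and $v$ vanishes at
  $R:=1+\eps+22\delta^{1/3}$. As $\nu$ is arbitrary,
  $\Om\subset B_R(0)$, and $R\le1+C\eps^{1/6}$.

  To bound $V(X)$, we choose $N$ points on $S:=\partial B_{1-\eps}(0)$
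  greedily, in the manner of Leja points. For $x\in S$, the mean of
  $|x-y|^{-1}$ over $y\in S$ equals $(1-\eps)^{-1}$. So we can
  successively pick $y_i\in S$ with
  \[
    \sum_{j<i}\frac1{|y_i-y_j|}\le\frac{i-1}{1-\eps},\qquad i=1,\dots,N.
  \]
  By \eqref{small}, these points are at least $(1-\eps)/N>2\eps$ apart,
  so together with $B_1(0)$ they form a configuration. Comparing with it
  and using $P(\Om)\ge4\pi$, we get
  $V(X)\le\gamma\eps^3N^2/(2-2\eps)$. Hence
  $\mu_n:=N_n^{-1}\sum_{x\in X_n}\delta_x$ satisfies, for every $M>0$,
  \[
    \iint\min\Big\{M,\frac1{|x-y|}\Big\}\,d\mu_n(x)\,d\mu_n(y)
    \le\frac1{1-\eps_n}+\frac M{N_n}.
  \]

  Let $\mu$ be a weak limit point of $(\mu_n)$. It is a probability
  measure on $\overline{B_1(0)}$. Letting $n\to\infty$ and then
  $M\to\infty$, we see that its energy
  $I(\mu):=\iint|x-y|^{-1}d\mu\,d\mu$ is at most $1$. The measure
  $\sigma:=\frac1{4\pi}\Ha\lfloor_{\partial B_1(0)}$ has potential $1$ on
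  $\overline{B_1(0)}$, so $I(\mu-\sigma)=I(\mu)-1\le0$. A nonzero
  difference of two measures of finite Coulomb energy has positive
  energy \cite[Theorem 1.15]{Landkof}. Hence $\mu=\sigma$, and the whole
  sequence converges.
\end{proof}

\end{document}
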